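\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\la}{\lambda}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\calF}{\mathcal{F}}
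\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Co}{\mathsf{C}}
\newcommand{\hor}{\mathsf{hor}}
\newcommand{\vrt}{\mathsf{vrt}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Keys and Howe duality for skew staircase supermatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin and Makedonskyi described the symmetric algebra of a space of staircase matrices through a distributive lattice of Demazure modules. We extend their Howe duality, with its positive and alternating Cauchy identities, to skew staircase shapes whose rows and columns have arbitrary parities. This includes a skew Howe duality and a dual Cauchy identity for the exterior algebra.

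We also prove a converse: up to permutations of rows and columns, skew staircases are the only zero patterns of ordinary matrices with a duality of this form. Finally, we prove a double commutant theorem for the symmetric and exterior powers of a space of staircase matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

We study how far the Howe duality for staircase matrices of~\cite{KM} extends. After recalling what is known (\S\ref{intro::known}), we state the identities (\S\ref{intro::identities}), the duality behind them (\S\ref{intro::Howe}), its converse and the double commutant theorem (\S\ref{intro::converse}).

\subsection{The known picture: rectangles and staircases}\label{intro::known}

Declare each element of $[n]=\{1,\dots,n\}$ and each element of $[m]$ to be even or odd, in any order. Let $V$ and $W$ be complex superspaces with bases $e_1,\dots,e_n$ and $f_1,\dots,f_m$ of these parities. Symmetric powers are taken in the super sense. Howe duality~\cite{Ho,BR,CW} is the decomposition
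\begin{equation}\label{eq::Howe}
S^N(V\otimes W)=\bigoplus_{\la\vdash N}V_\la\otimes W_\la ,
\end{equation}
where $V_\la$ is the value of the Schur functor on $V$. If $V$ is even and $W$ is odd, the left-hand side is an exterior power and \eqref{eq::Howe} is skew Howe duality.

For $F\subset[n]\times[m]$ let $\Mat_F$ be the span of the $e_i\otimes f_j$ with $(i,j)\in F$. The character of $S(\Mat_F)$ is
\[
\Omega_F=\prod_{\substack{(i,j)\in F\\ \text{equal parities}}}\frac1{1-x_iy_j}\ \prod_{\substack{(i,j)\in F\\ \text{different parities}}}(1+x_iy_j).
\]
Let $\pr_\la$ be the projection to the summand $\la$ of \eqref{eq::Howe}. Using the dominance order, put
\[
\calF_F^\la=S^N(\Mat_F)\cap\bigoplus_{\nu\ge\la}V_\nu\otimes W_\nu,\qquad
\gr\calF_F^\la=\calF_F^\la\Big/\sum_{\nu>\la}\calF_F^\nu,\qquad H^\la_F=\pr_\la(\calF^\la_F).
\]

Suppose that all letters are even and $F$ is a Young diagram. Expansions of $\Omega_F$ were found by Lascoux~\cite{La} and by Feigin, Khoroshkin and Makedonskyi~\cite{FKM}. In~\cite[Theorems A and B]{KM} it is shown that $\gr\calF_F^\la$ is a sum of tensor products of Demazure modules, and a positive and an alternating Cauchy identity are deduced. More recently Pena~\cite{Pe} described the image under RSK of the matrices supported on a skew shape, and so extended the positive identity to skew shapes, still for even letters.

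\subsection{Skew staircase supermatrices and the main identities}\label{intro::identities}

A \emph{skew staircase} is a set
\[
\Y=\{(i,j)\in[n]\times[m]\colon l_i\le j\le h_i\},\qquad l_1\ge\dots\ge l_n\ge 1,\quad m\ge h_1\ge\dots\ge h_n,
\]
which meets every row and every column. It is a \emph{staircase} if all $l_i=1$. (Our diagrams are mirror images of those in~\cite{KM}.)

\subsubsection{\textbf{Labellings}}
Let $\la$ have $\ell$ non-zero parts. A \emph{labelling} of $\la$ is a sequence $a\in\bZ^\ell$, taken up to permuting the labels of equal parts. Let $a[r]$ be the multiset $\{a_1,\dots,a_r\}$. We compare multisets of equal size entry by entry after sorting, and write
\[
a\preceq a'\quad\Longleftrightarrow\quad a[r]\le a'[r]\ \text{ whenever }\la_r>\la_{r+1}.
\]
Applying a weakly increasing function to all labels preserves this order, and a weakly decreasing function reverses it. We put $h(a)=(h_{a_1},\dots,h_{a_\ell})$ and $l(a)=(l_{a_1},\dots,l_{a_\ell})$.

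\subsubsection{\textbf{Supertableaux and keys}}
A \emph{supertableau} is a filling of a Young diagram with weakly increasing rows and columns, in which no even letter repeats in a column and no odd letter repeats in a row. A greedy rule (Definition~\ref{def::keys}) attaches to a supertableau $T$ of shape $\la$ two labellings $K^+(T)$ and $K^-(T)$ of $\la$, its \emph{keys}. For labellings $a,c$ of $\la$ put
\[
\kappa_a^c(x)=\sum_{K^+(T)\preceq a,\ K^-(T)\succeq c}x^T,\qquad
\alpha_a^c(x)=\sum_{K^+(T)=a,\ K^-(T)=c}x^T .
\]
For even letters, and with no condition on $K^-$, one gets key polynomials and Demazure atoms (Example~\ref{ex::pure}). Polynomials in $y$ are defined in the same way from the alphabet $[m]$.

\subsubsection{\textbf{Corner arrays}}
Order the cells coordinatewise. Let $\Co^+(\la)$ be the set of ways to assign to each part of $\la$ a maximal cell of $\Y$, up to permuting equal parts. Several parts may get the same cell. Define $\Co^-(\la)$ likewise with the minimal cells. For such an array $A$, the row and column numbers of its cells are labellings $\hor A$ and $\vrt A$. We write $A\preceq A'$ if $\hor A\preceq\hor A'$, or equivalently $\vrt A\succeq\vrt A'$. Let $\mu^\pm$ be the M\"obius function of $\Co^\pm(\la)$.

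\begin{theoremA}[Cauchy identities; Corollary~\ref{cor::Cauchy}]\label{thm::A}
For every skew staircase $\Y$ and all parities,
\begin{align}
\Omega_\Y&=\sum_\la\ \sum_{a,c}\ \alpha_a^c(x)\,\kappa_{h(a)}^{l(c)}(y),\label{eq::positive}\\
\Omega_\Y&=\sum_\la\ \sum_{\substack{A\preceq A'\text{ in }\Co^+(\la)\\ B\preceq B'\text{ in }\Co^-(\la)}}\mu^+_{A,A'}\,\mu^-_{B,B'}\ \kappa_{\hor A}^{\hor B'}(x)\ \kappa_{\vrt A'}^{\vrt B}(y),\label{eq::alternating}
\end{align}
where $a$ and $c$ run over the labellings of $\la$ with labels in $[n]$.
\end{theoremA}

For even letters, \eqref{eq::positive} is a form of the identity of~\cite{FKM,Pe}. For a staircase with even rows and odd columns it is the dual Cauchy identity
\begin{equation}\label{eq::dual}
\prod_{(i,j)\in\Y}(1+x_iy_j)=\sum_{\eta\colon 0\le\eta_i\le h_i}\mathsf a_\eta(x)\,\chi_\eta(y).
\end{equation}
Here $\mathsf a_\eta$ is the usual Demazure atom, and $\chi_\eta$ is the character of the span of the products of Pl\"ucker coordinates $p_{J_1}\cdots p_{J_n}$ with $J_i\subset[h_i]$ and $|J_i|=\eta_i$. A different, classical expansion of this product uses Schubert polynomials~\cite{Mac}.

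\subsection{Howe duality for skew staircase supermatrices}\label{intro::Howe}

Let $V_{\le p}$ and $V_{\ge p}$ be the spans of the $e_i$ with $i\le p$ and $i\ge p$. Let $\pi_\la\colon\bigotimes_rS^{\la_r}V\to V_\la$ be the natural projection. We define \emph{Demazure supermodules}, opposite ones, and their intersections by
\[
D_a(V)=\pi_\la\Big(\bigotimes_rS^{\la_r}V_{\le a_r}\Big),\qquad
D^c(V)=\pi_\la\Big(\bigotimes_rS^{\la_r}V_{\ge c_r}\Big),\qquad D_a^c=D_a\cap D^c .
\]
The space $D_a(V)$ is stable under the upper triangular subalgebra $\fb_V\subset\gl(V)$.

\begin{theoremA}[Howe duality; Theorem~\ref{thm::Howe}]\label{thm::B}
For every skew staircase $\Y$, all parities and all $\la$, the map $\pr_\la$ induces an isomorphism
\begin{equation}\label{eq::main}
\gr\calF_\Y^\la\ \simeq\ H^\la_\Y=\sum_{A\in\Co^+(\la),\ B\in\Co^-(\la)}D_{\hor A}^{\hor B}(V)\otimes D_{\vrt A}^{\vrt B}(W)\ \subset\ V_\la\otimes W_\la .
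\end{equation}
\end{theoremA}

This is an isomorphism of modules over the stabilizer of $\Mat_\Y$ in $\gl(V)\oplus\gl(W)$. For a staircase the stabilizer contains $\fb_V\oplus\fb_W$, and the upper indices may be dropped. If in addition all letters are even, we recover~\cite[Theorem B]{KM} (Remark~\ref{rem::KM}). Ordinary Demazure modules would not suffice for the exterior algebra (Example~\ref{ex::exterior}).

\begin{theoremA}[Distributivity; Theorem~\ref{thm::super::basis}]\label{thm::C}
The space $V_\la$ has a weight basis $\{b_T\}$, indexed by the supertableaux of shape $\la$, such that for all labellings $a,c$
\[
D_a(V)=\Span\{b_T\colon K^+(T)\preceq a\},\qquad D^c(V)=\Span\{b_T\colon K^-(T)\succeq c\}.
\]
Hence these subspaces generate a distributive lattice, and $D_a^c(V)$ has character $\kappa_a^c(x)$.
\end{theoremA}

For even $V$ such bases are well known~\cite{Ka,LS,BL}. Ours comes from the Kazhdan--Lusztig basis of the symmetric group, which Du and Rui~\cite{DR} used earlier for Schur superalgebras.

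\subsection{The converse and the double commutant}\label{intro::converse}

Call $F$ a \emph{Howe pattern} if for every $\la$ there are bases of $V_\la$ and $W_\la$ such that $H_F^\la$ is spanned by tensor products of basis vectors. Equivalently, $H^\la_F$ is a sum of tensor products of members of two distributive lattices of subspaces. This is the form of the duality in~\cite{KM}, with no restriction on the subspaces used. A \emph{twin} of a row of $F$ is another row that meets the same columns; twins of columns are defined similarly.

\begin{theoremA}[The exact range of the duality; \S\ref{sec::converse}]\label{thm::D}
Let $F\subset[n]\times[m]$ meet every row and column. Suppose that all letters are even, or more generally that every odd row and every odd column has a twin. Then $F$ is a Howe pattern if and only if it becomes a skew staircase after permuting rows and columns.
\end{theoremA}

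The assumption on odd letters cannot be omitted (Remark~\ref{rem::twins}).

Classical Howe duality also says that the two actions generate each other's commutants. This remains true for staircases, although the actions are no longer semisimple.

\begin{theoremA}[Double commutant; \S\ref{sec::commutant}]\label{thm::E}
Let $V,W$ be even and let $\Y$ be a staircase. Let $\fp_V\subset\gl(V)$ and $\fp_W\subset\gl(W)$ be the stabilizers of $\Mat_\Y$. On each of $S^N(\Mat_\Y)$ and $\Lambda^N(\Mat_\Y)$, the commutant of $\fb_V$ is the image of $\mathrm U(\fp_W)$, and the commutant of $\fb_W$ is the image of $\mathrm U(\fp_V)$. In particular these two images are mutual commutants.
\end{theoremA}

\subsection{Structure of the paper}
Standard facts are collected in \S\ref{sec::recollection}. Keys are treated in \S\ref{sec::keys}, which uses no representation theory. Theorem~\ref{thm::C} is proved in \S\ref{sec::Demazure}, Theorems~\ref{thm::A} and~\ref{thm::B} in \S\ref{sec::Howe}, and the last two theorems in \S\S\ref{sec::converse}--\ref{sec::commutant}. The proofs do not use the results of~\cite{FKM,KM,Pe}. Our index sets $\Co^\pm(\la)$ are the same for all parities and are in general not the smallest possible. We make no claim about the values of $\mu^\pm$, or about the conjectures on M\"obius functions in~\cite{KM}.

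\section{Recollection of Tableaux, Specht Modules and Cells}\label{sec::recollection}

\subsection{Permutations and tableaux}
We refer to~\cite{Fu}. We view $w\in\bS_N$ as the word $w(1)\cdots w(N)$. Its Robinson--Schensted tableaux are $P(w)$ and $Q(w)=P(w^{-1})$, and their shape is the \emph{shape} of $w$. A number $t$ is a \emph{descent} of a standard tableau if $t+1$ lies in a lower row than $t$. The descents of $Q(w)$ are the $t$ with $w(t)>w(t+1)$. Evacuation is given by $\ev P(w)=P(w_0ww_0)$, where $w_0$ is the longest element. It is a shape-preserving involution and sends a descent $t$ to $N-t$. The word $w$ is connected with the column reading word of $P(w)$ by the Knuth moves
\[
xzy\leftrightarrow zxy,\qquad yxz\leftrightarrow yzx\qquad(x<y<z).
\]
An \emph{$r$-family} in a word is a set of $r$ disjoint non-empty increasing subsequences. If $w$ has shape $\la$ and $r\le\ell$, the largest total size of an $r$-family is $\la_1+\dots+\la_r$, by Greene's theorem~\cite{Gr}. Families of this size are called \emph{optimal}.

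The \emph{content} of a supertableau $T$ is the list $\bi=(i_1\le\dots\le i_N)$ of its entries. Number the entries in increasing order, equal even letters from left to right and equal odd letters from top to bottom. This gives a standard tableau $\std T$. For fixed $\bi$, the map $\std$ is a bijection onto the standard tableaux such that
\begin{equation}\label{eq::std}
\text{whenever $i_t=i_{t+1}$, the number $t$ is a descent if and only if $i_t$ is odd.}
\end{equation}

\subsection{Specht modules}
A \emph{tabloid} of shape $\la\vdash N$ is an ordered partition $R=(R_1,\dots,R_\ell)$ of $[N]$ with $|R_r|=\la_r$. Let $\bS_R$ be its stabilizer. In the space with an orthonormal basis of tabloids, the Specht module $\Sp_\la$ is spanned by the polytabloids $\theta_P$. Here $\theta_P$ is the signed sum of the tabloids obtained from the tableau $P$ by permuting entries within columns. Let $v_R$ be the orthogonal projection of $R$ to $\Sp_\la$. Then $gv_R=v_{gR}$ and $v_R\ne0$.

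By Young's rule, $\Sp_\nu$ has non-zero invariants for a Young subgroup of type $\la$ only if $\nu\ge\la$, and the $\bS_R$-invariants of $\Sp_\la$ form the line $\bC v_R$.

Let $\bS_N\times\bS_N$ act on $\bC\bS_N$ by $(g,g')u=gug'^{-1}$. Then $\bC\bS_N\simeq\bigoplus_\la\Sp_\la\otimes\Sp_\la$. We write $\pr_\la$ for the projections and $J^\la$ for the sum of the summands with $\nu\ge\la$. For tabloids $R,R'$ of shape $\la$ let $z_{R,R'}$ be the sum of all $w$ with $wR'=R$. It is invariant under $\bS_R\times\bS_{R'}$ and does not kill $v_{R'}$. Therefore
\begin{equation}\label{eq::z}
z_{R,R'}\in J^\la,\qquad \pr_\la z_{R,R'}\in\bC^\times\, v_R\otimes v_{R'} .
\end{equation}

\subsection{The Kazhdan--Lusztig basis}
Let $s_t=(t,t+1)$.

\begin{fact}[{\cite{KL}, \cite[Example 1.2]{GL}, \cite{Ge}}]\label{fact::KL}
For a suitable choice of the isomorphism above, there are a basis $\{b_w\}$ of $\bC\bS_N$ and bases $\{b_P\}$ of the modules $\Sp_\la$, indexed by standard tableaux, with the following properties.
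\begin{enumerate}
\item $b_w-w$ is a combination of permutations greater than $w$ in the Bruhat order.
\item $s_tb_w=b_w$ if $t$ is not a descent of $P(w)$, and $b_ws_t=b_w$ if $t$ is not a descent of $Q(w)$.
\item $J^\la$ is spanned by the $b_w$ of shape $\ge\la$, and $\pr_\la b_w=b_{P(w)}\otimes b_{Q(w)}$ if $w$ has shape $\la$.
\end{enumerate}
\end{fact}

In the notation of~\cite{KL}, $b_w=C'_{ww_0}w_0=w_0C'_{w_0w}$ at $q=1$. Property (3) is the cellularity of the basis $C'$ with respect to dominance. To translate the conventions, note that $ww_0$ has tableaux $P(w)^t$ and $(\ev Q(w))^t$, and that inversion sends $b_w$ to $b_{w^{-1}}$.

\begin{corollary}\label{cor::fixed}
The vectors fixed by $s_t$ in $\Sp_\la$, or on one side in $\bC\bS_N$, are spanned by the basis vectors whose corresponding tableau does not have the descent $t$.
\end{corollary}
\begin{proof}
In $\bC\bS_N$ the fixed space has dimension $N!/2$, and (2) supplies that many basis vectors. For $\Sp_\la$ use (3): the map $\pr_\la$ sends the fixed space of $J^\la$ onto that of $\Sp_\la\otimes\Sp_\la$.
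\end{proof}

For $Z\subset[N]^2$ write $w\subset Z$ if $(w(t),t)\in Z$ for all $t$, and put $U_Z=\Span\{w\colon w\subset Z\}$.

\begin{corollary}\label{cor::UZ}
If $Z$ is a lower set or an upper set of $[N]^2$, or the intersection of two such sets, then $U_Z=\Span\{b_w\colon w\subset Z\}$.
\end{corollary}
\begin{proof}
If $(s,t),(s',t')\in Z$ with $s<s'$ and $t<t'$, then $(s,t'),(s',t)\in Z$. So the permutations $w\subset Z$ form an upper set in the Bruhat order, and (1) applies.
\end{proof}

\section{Labellings and Keys}\label{sec::keys}

\subsection{The order on labellings}
We need the usual tableau criterion for the Bruhat order, with repeated labels allowed.

\begin{lemma}\label{lem::moves}
If $a\preceq c$, then $c$ is obtained from $a$ by moves of two kinds: increasing one label, and exchanging two labels $a_r<a_s$ with $r<s$.
\end{lemma}
\begin{proof}
On each block of equal parts arrange $a$ increasingly and $c$ decreasingly. The function
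\[
d(t,x)=\#\{u\le t\colon c_u\ge x\}-\#\{u\le t\colon a_u\ge x\}
\]
is concave in $t$ between the ends of consecutive blocks and non-negative at these ends. So $d\ge0$.

Now let $a\ne c$ be any two sequences with $d\ge0$, and let $r$ be the first place where they differ. Then $a_r<c_r$. Let $s>r$ be the first index with $a_r<a_s\le c_r$, and put $s=\ell+1$ if there is none. For $r\le t<s$ and $a_r<x\le c_r$ we have $d(t,x)\ge d(t,c_r+1)+1\ge1$. Exchange $a_r$ and $a_s$ if $s\le\ell$, and otherwise raise $a_r$ to $c_r$. This lowers some of these values of $d$ by one and changes no others. Repeat until $d=0$.
\end{proof}

\subsection{The greedy rule}

\begin{lemma}\label{lem::greedy}
Let $X,C$ be finite sets of integers and let $\phi\colon X\to C$ be an injection with $\phi(x)<x$ for all $x$. Go through $X$ in any order, and give each element the largest smaller element of $C$ not yet used. This never fails, and the set of used elements is $\ge\phi(X)$.
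\end{lemma}
\begin{proof}
Let the first element $x$ receive $g$, so that $\phi(x)\le g$. If $g\notin\phi(X)$, change $\phi(x)$ to $g$. If $g=\phi(x')$, exchange $\phi(x)$ and $\phi(x')$. The hypothesis is preserved and $\phi(X)$ does not decrease. Remove $x$ and $g$ and use induction.
\end{proof}

\begin{definition}\label{def::keys}
Let $P$ be a standard tableau of shape $\la\vdash N$ with columns $C_1,C_2,\dots$. We build a tabloid $R(P)$ by distributing $C_t$ among $R_1,\dots,R_{|C_t|}$, one letter to each, for $t=\la_1,\dots,1$. For $s=1,\dots,|C_{t+1}|$ in turn, $R_s$ receives the largest unused letter of $C_t$ which is smaller than its letter from $C_{t+1}$. The remaining letters of $C_t$ go to the remaining rows in decreasing order. By Lemma~\ref{lem::greedy} this is always possible. Put
\[
K^-(P)=(\min R_1,\dots,\min R_\ell),\qquad K^+(P)_r=N+1-K^-(\ev P)_r .
\]
For a supertableau $T$ of content $\bi$, define $K^\pm(T)$ by applying $t\mapsto i_t$ to $K^\pm(\std T)$.
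\end{definition}

Greedy rules of this kind are known to compute the keys of Lascoux and Sch\"utzenberger; see~\cite{Mas,Wi}. We use only the following description, whose proof refines Greene's argument~\cite{Gr}. A different description of keys by subwords is given in~\cite{LP}.

\begin{proposition}\label{prp::Greene}
Let $w$ have shape $\la$ and let $\la_r>\la_{r+1}$. Among the optimal $r$-families of $w$, the greatest set of first letters is $K^-(P(w))[r]$, and the least set of last letters is $K^+(P(w))[r]$.
\end{proposition}
\begin{proof}
The second claim is the first one for $w_0ww_0$. For the first claim, we show that a Knuth move lets us replace any $r$-family by one of the same size whose set of first letters is no smaller. There is something to check only when the move changes $xz$ to $zx$ and some member has the form $\xi xz\xi'$.

If $y$ is not used, replace this member by $\xi xy\xi'$ for the move $xzy\to zxy$, and by $\xi yz\xi'$ for the move $yxz\to yzx$. If another member is $\zeta y\zeta'$, replace the two members by $\xi xy\zeta'$ and $\zeta z\xi'$ for the first move, and by $\xi x\zeta'$ and $\zeta yz\xi'$ for the second. In no case does a first letter decrease.

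So we may assume that $w$ is the column reading word of $P=P(w)$. An increasing subsequence meets each column at most once. Hence an optimal family has a set $X'_t$ of exactly $\min(r,|C_t|)$ letters in $C_t$. The rows $R_1,\dots,R_r$ of $R(P)$ form an optimal family; call its sets $X_t$. For $t=\la_r$ we have $X'_t=C_t=X_t$. Let $t<\la_r$ and suppose $X'_{t+1}\le X_{t+1}$. Then there is a bijection $\phi\colon X_{t+1}\to X'_t$ with $\phi(x)<x$, and Lemma~\ref{lem::greedy} gives $X'_t\le X_t$. By descending induction $X'_1\le X_1=K^-(P)[r]$.
\end{proof}

\section{Distributive Lattice of Demazure Supermodules}\label{sec::Demazure}

\subsection{Subspaces of a Specht module}
For a labelling $a$ of $\la$ put
\[
E_a=\Span\{v_R\colon\max R_r\le a_r\text{ for all }r\},\qquad E^a=\Span\{v_R\colon\min R_r\ge a_r\text{ for all }r\}.
\]
This is well defined, since exchanging two rows of equal size does not change the line $\bC v_R$.

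\begin{lemma}\label{lem::monotone}
If $a\preceq c$, then $E^c\subset E^a$.
\end{lemma}
\begin{proof}
Fix $R$ and $r<s$, and let $R'$ run over the tabloids that agree with $R$ outside the rows $r$ and $s$. For $X\subset R_s$ put $\sigma(X)=\sum_{R'_s\supset X}v_{R'}$. Then $\sigma(R_s)=v_R$. If $X\ne R_s$, then $\sigma(X)$ is invariant under the Young subgroup whose blocks are $(R_r\cup R_s)\setminus X$, $X$ and the other rows. Its type strictly dominates $\la$, so $\sigma(X)=0$. By inclusion--exclusion,
\[
(-1)^{\la_s}v_R=\sum_{X\subset R_s}(-1)^{|X|}\sigma(X)=\sum_{R'_s\subset R_r}v_{R'} .
\]
By Lemma~\ref{lem::moves} it suffices to treat the case where $c$ arises from $a$ by exchanging $a_r<a_s$. Suppose $\min R_r\ge a_s$ and $\min R_s\ge a_r$. Then every $R'$ in the last sum has $\min R'_r\ge a_r$ and $\min R'_s\ge a_s$, as required.
\end{proof}

\begin{lemma}\label{lem::independent}
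The vectors $v_{R(P)}$, for $P$ standard of shape $\la$, are linearly independent.
\end{lemma}
\begin{proof}
We have $\langle v_{R(P)},\theta_{P'}\rangle\ne0$ exactly when $R(P)$ arises from $P'$ by permuting entries within columns. This holds for $P'=P$. In general it means that, for each $r$, the letters of $R_r$ occupy the columns $1,\dots,\la_r$ of $P'$ in some order. In $P$ they do so in increasing order. Put $\omega(P)=\sum_x x\cdot(\text{column of $x$ in }P)$. The rearrangement inequality gives $\omega(P')\le\omega(P)$, with equality only if $P'=P$. So the matrix of pairings is triangular with non-zero diagonal.
\end{proof}

\begin{theorem}\label{thm::Specht}
We have $E^a=\Span\{b_P\colon K^-(P)\succeq a\}$ and $E_a=\Span\{b_P\colon K^+(P)\preceq a\}$.
\end{theorem}
\begin{proof}
If $K^-(P)\succeq a$, then $v_{R(P)}\in E^{K^-(P)}\subset E^a$ by Lemma~\ref{lem::monotone}. By Lemma~\ref{lem::independent}, $\dim E^a$ is at least the number of such $P$. Since $E_a=w_0E^{N+1-a}$, the analogous bound holds for $E_a$. It remains to prove the two inclusions from left to right.

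Choose a tabloid $R'$ whose rows are intervals, placed from left to right in weakly decreasing order of the labels $a_r$. Then
\[
Z=\bigcup_r\{(s,t)\in[N]^2\colon s\ge a_r,\ t\in R'_r\}
\]
is an upper set. The group $\bS_{R'}$ is generated by simple transpositions. By Corollary~\ref{cor::fixed}, its line of invariants $\bC v_{R'}$ equals $\bC b_Q$ for a tableau $Q$ with no descent $t$ such that $t$ and $t+1$ lie in one row of $R'$.

Let $\min R_r\ge a_r$ for all $r$. Then $z_{R,R'}\in U_Z\cap J^\la$. Apply $\pr_\la$, using \eqref{eq::z}, Corollary~\ref{cor::UZ} and Fact~\ref{fact::KL}(3). We find that $v_R$ is a combination of vectors $b_{P(w)}$ with $w\subset Z$ and $Q(w)=Q$. Such a $w$ increases on each interval $R'_r$ and takes values $\ge a_r$ there. Its restrictions to $R'_1,\dots,R'_r$ form an optimal $r$-family. Proposition~\ref{prp::Greene} now gives $K^-(P(w))\succeq a$.

For $E_a$ replace $s\ge a_r$ by $s\le a_r$. Then $Z$ is a lower set, and the same argument applies to last letters.
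\end{proof}

\subsection{From Specht modules to superspaces}
The group $\bS_N$ acts on $V^{\otimes N}$ from the right by the rule of signs, and $V_\la=V^{\otimes N}\otimes_{\bS_N}\Sp_\la$. For a weakly increasing word $\bi$ put $e_\bi=e_{i_1}\otimes\dots\otimes e_{i_N}$. The stabilizer of $\bi$ is $G_0\times G_1$, where $G_0$ and $G_1$ are generated by the $s_t$ with $i_t=i_{t+1}$ even and odd, respectively. It acts on $e_\bi$ by the character $\epsilon$ which is trivial on $G_0$ and is the sign on $G_1$. So the weight space $e_\bi\otimes\Sp_\la$ of $V_\la$ is the space of $\epsilon$-coinvariants of $\Sp_\la$.

\begin{lemma}\label{lem::transfer}
Let $G_0,G_1$ be products of symmetric groups, with $\epsilon$ as above. Let $M$ be a $G_0\times G_1$-module with a basis such that the fixed space of each simple transposition is spanned by basis vectors. Call a basis vector \emph{good} if it is fixed by all simple transpositions of $G_0$ and by none of $G_1$. Then the good vectors project to a basis of the $\epsilon$-coinvariants of $M$. If a submodule is spanned by basis vectors, its image is spanned by the images of its good vectors.
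\end{lemma}
\begin{proof}
In characteristic zero the projection identifies the coinvariants with
\[
M^{G_0}\Big/\sum_s(1+s)M^{G_0}=M^{G_0}\Big/\sum_s\big(M^{G_0}\cap M^s\big),
\]
where $s$ runs over the simple transpositions of $G_1$. This proves the first claim. The second is the first claim applied to the submodule.
\end{proof}

\begin{theorem}\label{thm::super::basis}
The vectors $b_T=e_\bi\otimes b_{\std T}$, where $\bi$ is the content of $T$, have the properties stated in Theorem~\ref{thm::C}.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor::fixed} and \eqref{eq::std}, the good vectors of $\Sp_\la$ are the $b_{\std T}$. So the $b_T$ form a basis. The map $\pi_\la$ is induced by $u\mapsto u\otimes v_{R^0}$, where the rows of $R^0$ are consecutive intervals. Hence the weight space of $D_a(V)$ for $\bi$ is spanned by the $e_\bi\otimes v_R$ such that $i_t\le a_r$ for all $r$ and all $t\in R_r$. It is the image of the submodule $E_{\tilde a}$, where $\tilde a_r=\#\{t\colon i_t\le a_r\}$.

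We have $t\le\tilde a_r$ exactly when $i_t\le a_r$. So $K^+(\std T)\preceq\tilde a$ exactly when $K^+(T)\preceq a$. Now apply Theorem~\ref{thm::Specht} and Lemma~\ref{lem::transfer}. For $D^c(V)$ use $E^{\tilde c}$ with $\tilde c_r=1+\#\{t\colon i_t<c_r\}$.
\end{proof}

\begin{example}\label{ex::pure}
Let $V$ be even. The labels of $K^-(T)$ form the first column of $T$, so they are distinct. By evacuation the same holds for $K^+(T)$. Labellings $a$ with distinct labels in $[n]$ correspond to the rearrangements $\eta$ of $\la$, by $\eta_{a_r}=\la_r$, and $\preceq$ is the Bruhat order. The Borel orbit of $(e_{a_1},\dots,e_{a_\ell})$ is dense in $\prod_r V_{\le a_r}$. Therefore $D_a(V)$ is generated by the extremal vector of weight $\eta$: it is the usual Demazure module. By M\"obius inversion, $\sum_c\alpha_a^c$ is the atom $\mathsf a_\eta$.

Let $W$ be odd. Then $S^kW$ is an ordinary exterior power, $W_\la$ is the irreducible $\gl_m$-module whose highest weight is the conjugate of $\la$, and $\pi_\la$ is multiplication in the Pl\"ucker algebra. So $D_a(W)$ is spanned by the products $p_{J_1}\cdots p_{J_\ell}$ with $J_r\subset[a_r]$ and $|J_r|=\la_r$. These two observations turn \eqref{eq::positive} into \eqref{eq::dual}.
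\end{example}

\section{Howe Duality for Skew Staircase Supermatrices}\label{sec::Howe}

\subsection{A basis of the symmetric algebra}
Write $\Y=\Y^+\cap\Y^-$, where $\Y^+=\{(i,j)\colon j\le h_i\}$ is a lower set and $\Y^-=\{(i,j)\colon j\ge l_i\}$ is an upper set. We have
\[
S^N(V\otimes W)=(V^{\otimes N}\otimes W^{\otimes N})\otimes_{\bS_N\times\bS_N}\bC\bS_N,
\]
and the decomposition of $\bC\bS_N$ induces \eqref{eq::Howe}. The element $e_\bi\otimes f_\bj\otimes w$ is the monomial $\pm\prod_t(e_{i_{w(t)}}\otimes f_{j_t})$. So for any $F$, the weight space of $S^N(\Mat_F)$ for $(\bi,\bj)$ is the image of $U_Z$, where
\begin{equation}\label{eq::pullback}
Z=\{(s,t)\colon(i_s,j_t)\in F\}.
\end{equation}

Let $T,T'$ be supertableaux of the same shape in the alphabets $[n],[m]$, with contents $\bi,\bj$. Let $w$ be the permutation with $P(w)=\std T$ and $Q(w)=\std T'$. Put
\[
b_{T,T'}=e_\bi\otimes f_\bj\otimes b_w,\qquad\supp(T,T')=\{(i_{w(t)},j_t)\colon t\in[N]\}.
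\]

\begin{proposition}\label{prp::basis}
Let $F$ be one of $\Y,\Y^+,\Y^-$. The $b_{T,T'}$ with $\supp(T,T')\subset F$ form a basis of $S(\Mat_F)$, and those of shape $\ge\la$ form a basis of $\calF^\la_F$. The map $\pr_\la$ identifies $\gr\calF_F^\la$ with
\[
H_F^\la=\Span\{b_T\otimes b_{T'}\colon T,T'\text{ of shape }\la,\ \supp(T,T')\subset F\}.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem::transfer} to $\bC\bS_N$ and the product of the stabilizers of $\bi$ and $\bj$. The good vectors are the $b_w$ for which both tableaux satisfy \eqref{eq::std}. The submodules $U_Z$ and $J^\la$ are spanned by basis vectors, by Corollary~\ref{cor::UZ} and Fact~\ref{fact::KL}(3). This gives the two bases. By Fact~\ref{fact::KL}(3) again, $\pr_\la$ sends $b_{T,T'}$ to $b_T\otimes b_{T'}$ if the shape is $\la$, and to zero if the shape is greater.
\end{proof}

For even letters, the equivalence of (1) and (2) below is due to Pena~\cite{Pe}.

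\begin{proposition}\label{prp::support}
For $T,T'$ of shape $\la$ the following are equivalent:
\begin{enumerate}
\item $\supp(T,T')\subset\Y^+$;
\item $K^+(T')\preceq h(K^+(T))$;
\item $K^+(T)\preceq\hor A$ and $K^+(T')\preceq\vrt A$ for some $A\in\Co^+(\la)$.
\end{enumerate}
The same holds with $\Y^-,K^-,l,\succeq,\Co^-$ in place of $\Y^+,K^+,h,\preceq,\Co^+$.
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\la_r>\la_{r+1}$. Take an optimal $r$-family of $w$, and let $X$ be the set of positions of its last letters. The positions of the family form an optimal family of $w^{-1}$. Apply Proposition~\ref{prp::Greene} to $w^{-1}$ and to $w$. Since $h$ is weakly decreasing, we get
\[
K^+(T')[r]\ \le\ \{j_t\}_{t\in X}\ \le\ h\big(\{i_{w(t)}\}_{t\in X}\big)\ \le\ h\big(K^+(T)[r]\big).
\]

$(2)\Rightarrow(3)$. Let $a=K^+(T)$. Assign to the part $\la_r$ the lowest cell of $\Y$ in column $h_{a_r}$. This cell is maximal, and the resulting array has $\hor A\succeq a$ and $\vrt A=h(a)$.

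$(3)\Rightarrow(1)$. Let $(p_r,q_r)$ be the cells of $A$. By Theorem~\ref{thm::super::basis}, $b_T\otimes b_{T'}$ lies in $D_{\hor A}(V)\otimes D_{\vrt A}(W)$. So it is a combination of vectors $(e_\bi\otimes v_R)\otimes(f_\bj\otimes v_{R'})$ such that $i_s\le p_r$ for $s\in R_r$ and $j_t\le q_r$ for $t\in R'_r$. For such $R$ and $R'$, the element $e_\bi\otimes f_\bj\otimes z_{R,R'}$ lies in $S(\Mat_{\Y^+})$. By \eqref{eq::z} it follows that $b_T\otimes b_{T'}\in H^\la_{\Y^+}$. Proposition~\ref{prp::basis} gives (1).

For $\Y^-$ use first letters and highest cells, and reverse the inequalities.
\end{proof}

\subsection{The duality and the Cauchy identities}

\begin{theorem}\label{thm::Howe}
Formula \eqref{eq::main} holds for every skew staircase and all parities.
\end{theorem}
\begin{proof}
By Propositions~\ref{prp::basis} and~\ref{prp::support}, $\gr\calF^\la_\Y\simeq H^\la_\Y$ is spanned by the $b_T\otimes b_{T'}$ such that
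\[
K^+(T)\preceq\hor A,\quad K^+(T')\preceq\vrt A,\quad K^-(T)\succeq\hor B,\quad K^-(T')\succeq\vrt B
\]
for some $A\in\Co^+(\la)$ and $B\in\Co^-(\la)$. By Theorem~\ref{thm::super::basis} the same vectors span the sum in \eqref{eq::main}.
\end{proof}

\begin{corollary}\label{cor::Cauchy}
The identities \eqref{eq::positive} and \eqref{eq::alternating} hold.
\end{corollary}
\begin{proof}
By Proposition~\ref{prp::basis}, $\Omega_\Y$ is the sum of $x^Ty^{T'}$ over the pairs with $\supp(T,T')\subset\Y$. Condition (2) of Proposition~\ref{prp::support} gives \eqref{eq::positive}.

Fix $T,T'$ of shape $\la$. Round each label of $K^+(T)$ up to the nearest row containing a maximal cell. This gives $A_0\in\Co^+(\la)$ such that $K^+(T)\preceq\hor A$ exactly when $A_0\preceq A$. Rounding $K^+(T')$ up to columns gives $A_1$ such that $K^+(T')\preceq\vrt A'$ exactly when $A'\preceq A_1$. The sum
\[
\sum_{A_0\preceq A\preceq A'\preceq A_1}\mu^+_{A,A'}
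\]
is $1$ if $A_0\preceq A_1$ and $0$ otherwise. By condition (3) it is the indicator of $\supp(T,T')\subset\Y^+$. In the same way the sum over $B\preceq B'$ is the indicator of $\supp(T,T')\subset\Y^-$. The pair $(T,T')$ is counted in \eqref{eq::alternating} with the product of these two sums.
\end{proof}

\begin{remark}\label{rem::KM}
Let all letters be even and let $\Y$ be a staircase. We explain how \eqref{eq::main} reduces to the sum over the $DL$-dense arrays of~\cite{KM}. By Theorem~\ref{thm::Howe}, $H^\la_\Y$ is the sum of $D_p(V)\otimes D_q(W)$ over all sequences of cells $(p_r,q_r)\in\Y$. The space $D_p(V)$ is spanned by the vectors $\pi_\la(\bigotimes u_r^{\la_r})$ with generic $u_r\in V_{\le p_r}$. By Young's rule such a vector does not change when a multiple of $u_s$, $s<r$, is added to $u_r$. So if $p_r=p_s$ with $s<r$, we may lower $p_r$ by one without changing $D_p(V)$. The same holds for $q$.

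Take a non-zero summand. For $r=1,2,\dots$ we may thus move the $r$-th cell into the diagram obtained by deleting the rows and columns of the previous cells. We then move it down and to the right to a corner of that diagram, which can only enlarge the summand. Placing $\la_r$ in the $r$-th cell now gives a $DL$-dense array, by the recursive definition of staircase corners in~\cite{KM}.
\end{remark}

\begin{example}\label{ex::exterior}
Let $\Y$ be the staircase with $h=(3,3,2)$. By \eqref{eq::dual}, the coefficient of $\mathsf a_{111}(x)$ in the character of $\Lambda^3(\Mat_\Y)$ is the sum of all cubic monomials in $y_1,y_2,y_3$ other than $y_3^3$. This sum equals
\[
\mathsf a_{300}+\mathsf a_{030}+\mathsf a_{201}+\mathsf a_{021}+\mathsf a_{102}+\mathsf a_{012}-\mathsf a_{111}.
\]
A sum of tensor products of ordinary Demazure modules, inside an irreducible module, has a non-negative expansion in products of atoms. So $\Lambda^3(\Mat_\Y)$ has no filtration with such quotients.
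\end{example}

\section{Zero Patterns Admitting a Howe Duality}\label{sec::converse}

We view $F$ as a bipartite graph on its rows and columns. The next fact combines the forbidden subgraphs of proper interval bigraphs, due to Hell and Huang~\cite{HH}, with the description of these graphs by orderings in~\cite[\S2]{GHRY}.

\begin{fact}\label{fact::HH}
Suppose that $F$ meets every row and column and cannot be permuted into a skew staircase. Then, possibly after transposing $F$, there are $k$ columns, which we renumber $1,\dots,k$, and some rows whose intersections with these columns form one of the following lists:
\begin{enumerate}
\item $\{1,2,3\},\{1\},\{2\},\{3\}$, with $k=3$ (the bipartite claw);
\item $\{1,2,3\},\{1,2\},\{1\},\{2\}$, with $k=3$ (the bipartite net);
\item $\{1,2,3\},\{1,2\},\{1,3\},\{1\}$, with $k=3$ (the bipartite tent);
\item $\{1,2\},\{2,3\},\dots,\{k,1\}$, with $k\ge3$ (a cycle).
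\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm::D}]
Skew staircases are Howe patterns by Proposition~\ref{prp::basis}. The property does not depend on the order of the rows and columns, and it is symmetric in $V$ and $W$. So suppose that a Howe pattern $F$ contains one of the four configurations.

Take $\la=(2,1^{k-2})$ and $\bj=(1,\dots,k)$. The weight space of $W_\la$ for $\bj$ is $\Sp_\la$, the reflection representation of $\bS_k$ twisted by the sign. If $R'_1=\{j,j'\}$, then $\bC v_{R'}$ is the line $L_{jj'}$ spanned by the root $\varepsilon_j-\varepsilon_{j'}$.

For $v\in V_\la$, the space $\{u\in W_\la\colon v\otimes u\in H_F^\la\}$ is spanned by part of the given basis of $W_\la$. So these spaces generate a distributive lattice. They are sums of weight spaces, hence their components $M_v\subset\Sp_\la$ for $\bj$ also generate a distributive lattice.

Choose a row $i$ of the configuration and a set $I$ of $k-2$ other rows of it. Let the word $\bi$ consist of $I$, the letter $i$, and one more letter: $i$ again if $i$ is even, and a twin of $i$ if $i$ is odd. (A twin of $i$ is not in the configuration.) Let $R$ be a tabloid whose first row is the pair of positions of these last two letters, and let $\tau$ be the transposition of this pair. Put $v=e_\bi\otimes v_R$. We claim that
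\[
M_v=\sum L_{jj'},
\]
summed over the pairs $\{j,j'\}\subset[k]$ in row $i$ such that the other $k-2$ columns can be matched with $I$ inside $F$.

Indeed, define $Z$ by \eqref{eq::pullback}. Then $\tau U_Z=U_Z$. The weight space of $S(\Mat_F)$ for $(\bi,\bj)$ is $U_Z$ if $i$ is odd, and its $\tau$-invariant part $U_Z^\tau$ if $i$ is even. In both cases, averaging over $\tau$ shows that $u\in M_v$ if and only if $v_R\otimes u\in\pr_\la(U_Z^\tau\cap J^\la)$. The space $U_Z^\tau$ is spanned by the elements $w+\tau w=z_{R,w^{-1}R}$ with $w\subset Z$. The claim now follows from \eqref{eq::z}.

Let $k=3$. Taking for $i$ the row $\{1,2,3\}$ and for $I$ a row $\{j''\}$ gives $M_v=L_{jj'}$, where $\{j,j'\}$ is the complement of $j''$. Taking for $i$ a row $\{j,j'\}$ and for $I$ the row $\{1,2,3\}$ also gives $L_{jj'}$. So each of the first three lists yields $L_{12}$, $L_{23}$ and $L_{31}$. For a cycle, take $i=\{t,t+1\}$ and let $I$ consist of all other rows except $\{t+1,t+2\}$. This gives $L_{t,t+1}$.

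In every case the lattice contains the distinct lines $L_{12},L_{23},\dots,L_{k1}$. The first lies in the sum of the others but meets each of them in zero. This contradicts distributivity.
\end{proof}

\begin{remark}\label{rem::twins}
Let all letters be odd and let $F$ be a forest, for example the bipartite claw. Then $S(V\otimes W)$ is a polynomial ring, and the projections $\pr_{(1^N)}$ form the Segre map $e_i\otimes f_j\mapsto x_iy_j$, up to signs. This map is injective on $S(\Mat_F)$. So $H_F^\la=0$ unless $\la=(1^N)$, and $H_F^{(1^N)}$ is spanned by products of monomials. Thus $F$ is a Howe pattern, although the claw cannot be permuted into a skew staircase.
\end{remark}

\section{The Double Commutant Theorem}\label{sec::commutant}

In this section $V$ and $W$ are even. For $p\in[n]^N$ put $V(p)=V_{\le p_1}\otimes\dots\otimes V_{\le p_N}$. A permutation $w$ now acts on $V^{\otimes N}$ by moving the $t$-th factor to the place $w(t)$.

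\subsection{Schur--Weyl duality for a flag}
For a stable version of this duality see~\cite{Yu}. We need it for fixed $n$ and all $N$.

\begin{lemma}\label{lem::extend}
Let $M$ be a finite-dimensional rational $GL_n$-module. Every $\fb_V$-map $V(p)\to M$ extends to a $GL_n$-map $V^{\otimes N}\to M$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By adjunction we may move the factors with $p_t=n$ to the side of $M$. So assume that all $p_t<n$. Let $M'\subset M$ be the $GL_{n-1}$-module of vectors killed by the matrix units in the last column. Our map takes values in $M'$. By induction it extends to a $GL_{n-1}$-map on $V_{\le n-1}^{\otimes N}=(V^{\otimes N})'$.

The functor $M\mapsto M'$ sends the irreducible module of highest weight $\nu$ to zero if $\nu_n\ne0$, and otherwise to the irreducible module of highest weight $(\nu_1,\dots,\nu_{n-1})$. So it is surjective on morphisms, and the map extends to $V^{\otimes N}$.
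\end{proof}

The next proof adapts the familiar reduction to permutations without long decreasing subsequences; compare~\cite{RSS}.

\begin{proposition}\label{prp::FFT}
For $p,q\in[n]^N$, the space $\Hom_{\fb_V}(V(p),V(q))$ is spanned by the permutations $w$ with $p_t\le q_{w(t)}$ for all $t$.
\end{proposition}
\begin{proof}
Call these permutations \emph{allowed}. We may assume that $p$ and $q$ are weakly increasing. Let $\gamma_t(w)$ be the length of the longest decreasing subsequence of $w$ ending at position $t$. Call $w$ \emph{reduced} if $\gamma_t(w)\le p_t$ for all $t$.

If $\gamma_t(w)>p_t$, then $w$ decreases on some $p_t+1$ positions $\le t$. The antisymmetrizer of these positions kills $V(p)$. So $w$ acts on $V(p)$ as a combination of lexicographically smaller permutations. By Lemma~\ref{lem::extend} and Schur--Weyl duality, every $\fb_V$-map $\phi\colon V(p)\to V(q)$ is therefore a combination of reduced permutations. Subtract the allowed terms. Suppose that some terms remain, and let $w$ be the lexicographically greatest.

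We construct a colouring $\gamma\colon[N]\to[n]$ with three properties: $\gamma_t\le p_t$ for all $t$; $w$ increases on each colour class; and $\gamma_t>q_{w(t)}$ for some $t$. The colouring $\gamma_t=\gamma_t(w)$ has the first two. Suppose it lacks the third. As $w$ is not allowed, there is $u$ with $d:=q_{w(u)}<p_u$, and then $\gamma_u\le d$. If $\gamma_t=d+1$, then $q_{w(t)}>d$, so $w(t)>w(u)$. Also $t>u$, since otherwise $\gamma_u>\gamma_t$. Hence recolouring $u$ with $d+1$ gives all three properties.

Let $v=e_{\gamma_1}\otimes\dots\otimes e_{\gamma_N}\in V(p)$. The basis tensor $wv$ is not in $V(q)$. Among the permutations $w'$ with $w'v=wv$, the permutation $w$ is lexicographically least. So $wv$ occurs in $\phi(v)$ with a non-zero coefficient, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::E}}
Let $n_j$ be the height of the $j$-th column of $\Y$, so that $\Mat_\Y=\bigoplus_jV_{\le n_j}\otimes f_j$. The stabilizer $\fp_W$ is the associative algebra spanned by the matrix units $f_j\mapsto f_{j'}$ with $n_j\le n_{j'}$. The $\fb_V$-module $\Mat_\Y^{\otimes N}$ is a direct sum of modules $V(p)$. By Proposition~\ref{prp::FFT}, its endomorphisms are spanned by the products $wX$ with $w\in\bS_N$ and $X\in\fp_W^{\otimes N}$.

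Let $\sigma$ be the idempotent symmetrizer or antisymmetrizer. The commutant of $\fb_V$ on the summand $\sigma\Mat_\Y^{\otimes N}$ is spanned by the operators $\sigma wX\sigma=\pm\overline X\sigma$, where $\overline X$ is the average of $X$ over $\bS_N$. So it is the image of $(\fp_W^{\otimes N})^{\bS_N}$. This algebra is spanned by the powers $\xi^{\otimes N}$, $\xi\in\fp_W$. By Newton's identities, $\xi^{\otimes N}$ is a polynomial in the operators by which $\xi,\xi^2,\dots$ act as elements of the Lie algebra $\fp_W$. Hence the commutant is the image of $\mathrm U(\fp_W)$.

The statement for $\fb_W$ follows by transposition. Finally, $\fp_V\supset\fb_V$ commutes with $\fp_W\supset\fb_W$, so the two images are mutual commutants. \qed

\begin{thebibliography}{GHRY}

\bibitem[BR]{BR} A.~Berele, A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

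\bibitem[BL]{BL} M.~Brion, V.~Lakshmibai, \emph{A geometric approach to standard monomial theory}, Represent. Theory 7 (2003), 651--680.

\bibitem[CW]{CW} S.-J.~Cheng, W.~Wang, \emph{Howe duality for Lie superalgebras}, Compositio Math. 128 (2001), 55--94.

\bibitem[DR]{DR} J.~Du, H.~Rui, \emph{Quantum Schur superalgebras and Kazhdan--Lusztig combinatorics}, J. Pure Appl. Algebra 215 (2011), 2715--2737.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin, Ie.~Makedonskyi, \emph{Cauchy identities for staircase matrices}, arXiv:2411.03117.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[Ge]{Ge} M.~Geck, \emph{Kazhdan--Lusztig cells and the Murphy basis}, Proc. London Math. Soc. 93 (2006), 635--665.

\bibitem[GL]{GL} J.~Graham, G.~Lehrer, \emph{Cellular algebras}, Invent. Math. 123 (1996), 1--34.

\bibitem[Gr]{Gr} C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. 14 (1974), 254--265.

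\bibitem[GHRY]{GHRY} G.~Gutin, P.~Hell, A.~Rafiey, A.~Yeo, \emph{Minimum cost homomorphisms to proper interval graphs and bigraphs}, arXiv:cs/0602038.

\bibitem[HH]{HH} P.~Hell, J.~Huang, \emph{Interval bigraphs and circular arc graphs}, J. Graph Theory 46 (2004), 313--327.

\bibitem[Ho]{Ho} R.~Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993), 839--858.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[KM]{KM} A.~Khoroshkin, Ie.~Makedonskyi, \emph{Bubble sort and Howe duality for staircase matrices}, arXiv:2502.21184.

\bibitem[LP]{LP} L.~Lapointe, L.~Pena, \emph{A new characterization of right keys, and the $m$-symmetric Schur functions at $t=0$}, arXiv:2608.13276.

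\bibitem[La]{La} A.~Lascoux, \emph{Double crystal graphs}, in: Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003, 95--114.

\bibitem[LS]{LS} A.~Lascoux, M.-P.~Sch\"utzenberger, \emph{Keys and standard bases}, in: Invariant theory and tableaux, IMA Vol. Math. Appl. 19, Springer, 1990, 125--144.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Notes on Schubert polynomials}, LaCIM, Montr\'eal, 1991.

\bibitem[Mas]{Mas} S.~Mason, \emph{An explicit construction of type A Demazure atoms}, J. Algebraic Combin. 29 (2009), 295--313.

\bibitem[Pe]{Pe} L.~Pena, \emph{Cauchy identities for skew Ferrers shapes via RSK and keys}, arXiv:2609.15852.

\bibitem[RSS]{RSS} K.~N.~Raghavan, P.~Samuel, K.~V.~Subrahmanyam, \emph{RSK bases and Kazhdan--Lusztig cells}, Ann. Inst. Fourier 62 (2012), 525--569.

\bibitem[Wi]{Wi} M.~Willis, \emph{A direct way to find the right key of a semistandard Young tableau}, Ann. Comb. 17 (2013), 393--400.

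\bibitem[Yu]{Yu} T.~Yu, \emph{Polynomial functors on flags}, arXiv:2402.10648.

\end{thebibliography}

\end{document}
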